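\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\oS}{{\overline S}}

\title{Competing bootstrap processes on $G(n,p)$:\\ a short proof of the final-size theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garetto, Leonardi and Torrisi determined the final sizes of two bootstrap percolation processes, red and black, that compete on the random graph $G(n,p)$. We give a short, self-contained proof of their sub-critical and super-critical theorems, under the same hypotheses and with almost sure convergence.

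A single concentration event makes the problem deterministic. On this event, an inequality between binomial probabilities shows that an explicit function of the two integrated activation rates is almost non-decreasing. This one argument covers all super-critical seed densities. It also shows that the losing color always stays of the order of its seed set, where in part of the range only the bound $o(n)$ was known.
\end{abstract}

\section{Introduction}

In bootstrap percolation, some nodes of a graph are declared active at the start, and any other node joins them for good once $r\ge2$ of its neighbors are active. The model goes back to Chalupa, Leath and Reich \cite{CLR}. On the Erd\H{o}s--R\'enyi graph, Janson, \L uczak, Turova and Vallier \cite{JLTV} found a critical number $g$ of seeds that separates negligible growth from the activation of $n-o(n)$ nodes. Kang and Makai \cite{KM} later gave a simple proof of this transition with stronger probability bounds. A variant with inhibitory nodes is studied in \cite{inhibition}.

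Garetto, Leonardi and Torrisi \cite{GLT} introduced a version with two colors, each of which hinders the other. They proved that below the critical size the colors do not affect each other to first order, and that above it the color with more seeds takes almost every node. Theirs is the only earlier proof we know of. It prolongs the process past its termination, obtains a fluid limit indexed by the number of activations through a compactness argument, and recovers physical time from the sojourn times. It then uses two couplings and three multiscale arguments, and distinguishes four ranges for the number of seeds. The sub-critical upper bound is imported from the one-color theory in \cite{TGL}.

The proof given here needs none of these steps and uses no earlier theorem on bootstrap percolation. It rests on two observations. First, the integrated activation rates $H_R,H_B$ approximate the numbers of red and black nodes at all times with relative error $o(1)$. Being piecewise linear, they can be differentiated along each trajectory. Second, if there are $k$ red and $\ell\le k$ black nodes, then the probability of meeting the black threshold is at most $(\ell/k)^r$ times that of meeting the red one, \emph{for every value of $p$}. It follows that $H_B^{1-r}-\lambda H_R^{1-r}$, with $\lambda>1$, can hardly decrease, and this keeps $H_B$ small while $H_R$ grows.

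Several ingredients are borrowed. The representation by independent marks is the one in \cite{GLT}, which adapts \cite{ST,JLTV}. The use of node counts at fixed configurations, concentrated uniformly and monotone in the configuration, also comes from \cite{GLT}, as do the limiting differential equations. The Poisson form of our ratio inequality appears in \cite[Appendix D]{GLT}, where it compares two limiting equations when the number of seeds is of order $1/p$. Here its exact binomial form is applied to the process itself. Combining exponential martingales with Gronwall's lemma is the classical route to fluid limits \cite{Kurtz,DN}. Finally, $y^{1-r}-x^{1-r}$ is the first integral of $\dd y/\dd x=(y/x)^r$, the mean-field equation of urns with superlinear feedback \cite{DFM}.

Section~\ref{sec:model} gives the model and the theorems, and Section~\ref{sec:rep} sets up the concentration event. Section~\ref{sec:g} treats the critical scale and proves the sub-critical theorem. Section~\ref{sec:large} treats all larger scales and proves the super-critical theorem. Two elementary lemmas are proved in the appendices.

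\section{Model and Main Results}\label{sec:model}

\subsection{Notation}

Limits refer to $n\to\infty$ unless another variable is named, and dependence on $n$ is usually suppressed. We write $x\ll y$ for $x=o(y)$. The letter $S\in\{R,B\}$ stands for a color, red or black, and $\oS$ for the other one. $\Bin(k,p)$ denotes a binomial random variable.

\subsection{Model description}

Fix an integer $r\ge2$. In $G(n,p)$, choose disjoint sets of $a_R$ red and $a_B$ black seeds uniformly at random. The remaining nodes are white, and each carries an independent Poisson clock of rate $1$. A white node is \emph{$S$-suprathreshold} if it has at least $r$ more neighbors of color $S$ than of color $\oS$. When the clock of such a node rings, the node takes color $S$ permanently. The process ends when no white node is suprathreshold for either color. Let $A_S^*$ be the final number of nodes of color $S$, seeds included.

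As in \cite{GLT}, we assume
\begin{equation}\label{eq:p}
\frac1n\ll p\ll\frac1{n^{1/r}\log n},
\qquad\text{and set}\qquad
g:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{np^r}\Big)^{1/(r-1)}.
\end{equation}
Then $np^rg^{r-1}$ is constant, $gp$ is a constant multiple of $(np)^{-1/(r-1)}$, and
\begin{equation}\label{eq:scales}
\log n\ll g\ll p^{-1}\ll n .
\end{equation}
The seed sets have size of order $q$, where either $q=g$ or $g\ll q\ll n$:
\[
a_R/q\to\alpha_R,\qquad a_B/q\to\alpha_B,\qquad \alpha_R>\alpha_B>0 .
\]

\subsection{Main results}

The limits for $q=g$ are expressed through the functions
\[
\beta_S(x):=c_r(x+\alpha_S)^r-x,\qquad c_r:=r^{-1}(1-r^{-1})^{r-1}.
\]
On $[-\alpha_S,\infty)$ the function $\beta_S$ is strictly convex, with minimum $\alpha_S-1$ at $x=r/(r-1)-\alpha_S$. Also $\beta_S(0)>0$. So if $\alpha_S\le1$ it has a smallest positive zero $z_S$, and if $\alpha_S<1$ it is negative immediately to the right of $z_S$.

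Let $g_S$ be the maximal solution of the Cauchy problem
\begin{equation}\label{eq:CP}
g_S'(t)=\beta_S(g_S(t)),\qquad g_S(0)=0 .
\end{equation}
Suppose $\alpha_R>1$. Then $g_R$ increases to $+\infty$ at the finite time $\kappa:=\int_0^\infty\dd x/\beta_R(x)$, whereas $g_B$ is finite, increasing and continuous on $[0,\kappa]$. Indeed, if $\alpha_B\le1$ then $g_B\le z_B$. If $\alpha_B>1$ then $0<\beta_B<\beta_R$, so $g_B$ explodes later than $g_R$.

\begin{Theorem}[sub-critical regime]\label{thm:sub}
If $q=g$ and $\alpha_R<1$, then $A_S^*/q\to z_S+\alpha_S$ a.s., for $S\in\{R,B\}$.
\end{Theorem}

\begin{Theorem}[super-critical regime]\label{thm:super}\mbox{}

\noindent$(i)$ If $q=g$ and $\alpha_R>1$, then
\[
\frac{A_R^*}n\to1\quad\text{and}\quad\frac{A_B^*}q\to g_B(\kappa)+\alpha_B,\qquad\text{a.s.}
\]
$(ii)$ If $g\ll q\ll n$, then $A_R^*/n\to1$ and $A_B^*/n\to0$ a.s. More precisely,
\begin{equation}\label{eq:extra}
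\limsup\frac{A_B^*}q\le\big(\alpha_B^{1-r}-\alpha_R^{1-r}\big)^{-1/(r-1)},\qquad\text{a.s.}
\end{equation}
\end{Theorem}

Apart from \eqref{eq:extra}, these are the two main theorems of \cite[Section 2.3]{GLT}. We show that the probabilities of deviations are summable in $n$, so the statements hold however the models for different $n$ are coupled.

\begin{Remark}
For $g\ll q\ll p^{-1}$, the lower bound on $A_B^*/q$ in \cite[Section 4.2]{GLT} equals the right-hand side of \eqref{eq:extra}. So \eqref{eq:extra} is sharp in that range. This remark is not used below.
\end{Remark}

\section{Process Representation and Preliminary Results}\label{sec:rep}

\subsection{Marks and activation rates}

Let $\mathcal V_W$ be the set of non-seed nodes and $n_W:=|\mathcal V_W|\sim n$. Let $A_S(t)$ be the number of nodes of color $S$ at time $t$, and put $N_S(t):=A_S(t)-a_S$. Paths are right-continuous.

Reveal the edges between a node and the currently white nodes at the moment when it gets its color (time $0$ for seeds). These pairs have not been examined before. Thus, whenever a node takes color $S$, each white node gains a neighbor of color $S$ with probability $p$, independently of the other nodes and of the past. The process therefore has the same law as the following one.

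Take Bernoulli$(p)$ \emph{marks} $E_i^{S,v}$, for $i\ge1$, $S\in\{R,B\}$ and $v\in\mathcal V_W$, independent of each other and of the clocks. Put $D_S^v(k):=\sum_{i\le k}E_i^{S,v}$, and let a white node $v$ have $D_S^v(A_S(t))$ neighbors of color $S$ at time $t$. We work with this version from now on.

For $0\le k,\ell\le n$ define
\[
\mathcal X_S(k,\ell):=\{v\in\mathcal V_W:\ D_S^v(k)-D_\oS^v(\ell)\ge r\},\qquad X_S(k,\ell):=|\mathcal X_S(k,\ell)| .
\]
The first argument always refers to the color $S$. The set $\mathcal X_S(k,\ell)$ grows with $k$ and shrinks with $\ell$. Its size is distributed as $\Bin(n_W,\pi(k,\ell))$, where
\[
\pi(k,\ell):=\PP\big(\Bin(k,p)-\Bin(\ell,p)\ge r\big)
\]
and the two binomial variables are independent.

Let $Q_S(t)$ be the number of white nodes in $\mathcal X_S(A_S(t),A_\oS(t))$. Omitting the time argument, we have
\begin{equation}\label{eq:crude}
X_S(A_S,A_\oS)-A_R-A_B\le Q_S\le X_S(A_S,A_\oS).
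\end{equation}
Given the marks, the coloring is a finite Markov chain in which $N_S$ jumps by one at rate $Q_S$. Our main objects are the integrated rates
\[
H_S(t):=a_S+\int_0^tQ_S(s)\,\dd s .
\]
They are continuous and non-decreasing, and $H_S'=Q_S$ except at finitely many times.

\subsection{Auxiliary results}

The following lemmas are proved in Appendices~\ref{app:bin} and~\ref{app:conc}.

\begin{Lemma}\label{le:bin}
For all $p\in(0,1)$ and integers $k,\ell\ge0$:
\begin{enumerate}
\item[$(i)$] $\pi(\ell,k)\le(\ell/k)^r\,\pi(k,\ell)$, if $1\le\ell\le k$;
\item[$(ii)$] $\pi(k,\ell)\ge\frac12(4r)^{-r}\min\{1,(k-\ell)p\}^r$, if $k-\ell\ge r$;
\item[$(iii)$] $\binom krp^r(1-p)^{k+\ell}\le\pi(k,\ell)\le\binom krp^r$;
\item[$(iv)$] $1-\pi(k,\ell)\le(k+\ell)p/((k-\ell)p-r)^2$, if $(k-\ell)p>r$.
\end{enumerate}
\end{Lemma}

Put $\varepsilon:=(4\log n/g)^{1/2}$. By \eqref{eq:scales}, $\varepsilon\to0$.

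\begin{Lemma}\label{le:conc}
There is an event $\mathcal G_n$ with $\PP(\mathcal G_n^c)=O(n^{-2})$ on which the process ends in finite time and, for both colors,
\begin{align}
|X_S(k,\ell)-n_W\pi(k,\ell)|&\le\varepsilon\,(n_W\pi(k,\ell)+g)&&\text{for all }0\le k,\ell\le n,\label{eq:X}\\
|A_S(t)-H_S(t)|&\le\varepsilon\,(H_S(t)+g)&&\text{for all }t\ge0.\label{eq:H}
\end{align}
\end{Lemma}

\emph{In Sections~\ref{sec:g} and~\ref{sec:large}, $n$ is large and we argue deterministically on $\mathcal G_n$.} All $o(\cdot)$ and $O(\cdot)$ terms are uniform over $\mathcal G_n$ and over the times considered. They may depend on constants fixed beforehand. Since $\sum_n\PP(\mathcal G_n^c)<\infty$, the Borel--Cantelli lemma turns each limit obtained in this way into an almost sure one.

As \eqref{eq:X} holds for all $k,\ell$ at once, it may be used at arguments that depend on the trajectory. As $H_S\ge a_S$ and $g=O(a_S)$, relation \eqref{eq:H} gives
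\begin{equation}\label{eq:AH}
A_S(t)=(1+o(1))H_S(t),\qquad\text{uniformly in }t\ge0 .
\end{equation}

\section{Analysis at the Critical Scale}\label{sec:g}

In this section $q=g$. We first identify the activation rates and then integrate them.

\begin{Proposition}\label{prop:rate}
Fix $K>0$. At all times at which $A_R,A_B\le Kg$,
\[
Q_S/g=\beta_S(N_S/g)+o(1),\qquad S\in\{R,B\}.
\]
\end{Proposition}

\begin{Proposition}\label{prop:fluid}
Let $\alpha_R>1$ and fix $T\in(0,\kappa)$. Then $H_S(T)/g=g_S(T)+\alpha_S+o(1)$ for $S\in\{R,B\}$.
\end{Proposition}

\subsection{Proof of Proposition \ref{prop:rate}}

Recall that $gp\to0$ and $np^rg^{r-1}/r!=c_r$. By Lemma~\ref{le:bin}$(iii)$ and \eqref{eq:X},
\begin{equation}\label{eq:small}
X_S(k,\ell)=c_r\,g\,(k/g)^r+o(g),\qquad\text{uniformly in }k,\ell\le Kg .
\end{equation}
At the given time, put $\mathcal S_S:=\mathcal X_S(A_S,A_\oS)$ and $\mathcal U_S:=\mathcal X_S(A_S,0)\supseteq\mathcal S_S$. By \eqref{eq:small}, both sets have size $c_rg(A_S/g)^r+o(g)$. In particular $|\mathcal U_S\setminus\mathcal S_S|=o(g)$, for either color.

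A non-seed node of color $S$ had at least $r$ marks of color $S$ when it was activated, so it lies in $\mathcal U_S$. Hence $Q_S+N_S\le|\mathcal U_S|$. Conversely, a node of $\mathcal S_S$ is counted by $Q_S+N_S$ unless it has color $\oS$. In that case it lies in $\mathcal U_\oS\setminus\mathcal S_\oS$, because $\mathcal S_R$ and $\mathcal S_B$ are disjoint. Therefore
\[
|\mathcal S_S|-|\mathcal U_\oS\setminus\mathcal S_\oS|\le Q_S+N_S\le|\mathcal U_S| .
\]
Both bounds equal $c_rg(N_S/g+\alpha_S)^r+o(g)$, which is the claim.\qed

\subsection{Proof of Proposition \ref{prop:fluid}}

Put $U_S:=(H_S-a_S)/g$ and $K:=1+\max_Sg_S(T)$. Let $\sigma$ be the minimum of $T$ and the first time at which $U_R$ or $U_B$ reaches $K$. On $[0,\sigma]$, relation \eqref{eq:AH} gives $A_S=O(g)$ and $N_S/g=U_S+o(1)$. By Proposition~\ref{prop:rate},
\[
U_S(t)=\int_0^t\beta_S(U_S(s))\,\dd s+o(1),\qquad t\le\sigma .
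\]
Since $\beta_S$ is Lipschitz on $[0,K]$, comparison with \eqref{eq:CP} through Gronwall's lemma yields $\sup_{t\le\sigma}|U_S(t)-g_S(t)|=o(1)$. So $U_S(\sigma)<K$ for both colors, and $\sigma=T$.\qed

\subsection{Proof of Theorem \ref{thm:sub}}

Fix $\delta>0$ such that $\beta_S(z_S+\delta)<0$ for both colors. Suppose that $N_S$ reaches $\lceil(z_S+\delta)g\rceil$ for some $S$, and consider the first time this happens for either color. At that time $A_R,A_B=O(g)$, so Proposition~\ref{prop:rate} gives $Q_S/g=\beta_S(z_S+\delta)+o(1)<0$, which is impossible.

Hence the final values $N_S^*:=A_S^*-a_S$ satisfy $N_S^*/g\le z_S+\delta$. When the process ends we have $Q_S=0$, so the same proposition gives $\beta_S(N_S^*/g)=o(1)$. The only zero of $\beta_S$ in $[0,z_S+\delta]$ is $z_S$. Thus $N_S^*/g\to z_S$.\qed

\section{Analysis at Scales Larger than $q$}\label{sec:large}

Here either $q=g$ or $g\ll q\ll n$. The next result determines the outcome as soon as red is ahead and exceeds a large multiple of $g$.

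\begin{Proposition}\label{prop:take}
For every $\lambda>1$ there is $M=M(\lambda,r)>0$ with the following property. Let $t_0\ge0$ and $\xi_R,\xi_B>0$ be constants such that $\varphi:=\xi_B^{1-r}-\lambda\xi_R^{1-r}>0$. Suppose that
\[
H_R(t_0)\ge Mg\qquad\text{and}\qquad H_S(t_0)=(\xi_S+o(1))q,\quad S\in\{R,B\}.
\]
Then $A_R^*=n-o(n)$ and $A_B^*\le(\varphi^{-1/(r-1)}+o(1))q$.
\end{Proposition}

\subsection{Proof of Proposition \ref{prop:take}}

\subsubsection{Outline of the steps}

We follow the function
\[
\Phi(t):=H_B(t)^{1-r}-\lambda H_R(t)^{1-r}
\]
until $H_R$ reaches the level $h:=n^{3/4}q^{1/4}$. Step 1 compares the two rates. Step 2 deduces that $\Phi$ barely decreases, so that black is still of order $q$ when red reaches $h$. Step 3 shows that only $o(q)$ further nodes can turn black. Step 4 shows that almost all the others turn red. The only properties of $h$ that we need are
\begin{equation}\label{eq:h}
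q\ll h\ll n,\qquad n(q/h)^r\ll q,\qquad hp\to\infty .
\end{equation}
The second holds because $n(q/h)^2=q(q/n)^{1/2}$. The third holds because $(hp)^4\ge(np)^3gp$, which is of order $(np)^{3-1/(r-1)}$.

\subsubsection{Detailed proof}

We have $H_R(t_0)<h$ and $\Phi(t_0)=(\varphi+o(1))q^{1-r}>0$. Let $\tau\in(t_0,\infty]$ be the first time after $t_0$ at which $H_R=h$ or $\Phi=0$. On $[t_0,\tau)$,
\[
Mg\le H_R<h\qquad\text{and}\qquad H_B<\theta H_R,\quad\text{where }\theta:=\lambda^{-1/(r-1)}<1 .
\]

\noindent{\bf Step 1.} All estimates in this step are on $[t_0,\tau)$. Put $\mu:=n_W\pi(A_R,A_B)$. By \eqref{eq:AH}, $A_R-A_B\ge(1-\theta)H_R/2\ge r$. Lemma~\ref{le:bin}$(ii)$ and the fact that $np^rg^{r-1}$ is constant then give
\begin{equation}\label{eq:mu}
\frac1\mu\le C\Big(\frac1n+\frac{g^{r-1}}{H_R^{\,r}}\Big),
\end{equation}
where $C$ depends only on $\lambda$ and $r$. In particular $H_R/\mu\le CM^{1-r}+o(1)$. Choose $M$ so that $3CM^{1-r}<1-\lambda^{-1/2}$. By \eqref{eq:crude}, \eqref{eq:X} and \eqref{eq:AH},
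\begin{equation}\label{eq:QR}
Q_R\ge(1-\varepsilon)\mu-\varepsilon g-2A_R\ge(1-\varepsilon)\mu-3H_R\ge\lambda^{-1/2}\mu .
\end{equation}
The same three relations and Lemma~\ref{le:bin}$(i)$ give
\[
Q_B\le(1+\varepsilon)\Big(\frac{A_B}{A_R}\Big)^r\mu+\varepsilon g
\le\lambda^{1/2}\Big(\frac{H_B}{H_R}\Big)^r\mu+\varepsilon g .
\]
Combining the last two displays,
\begin{equation}\label{eq:ratio}
Q_B\le\lambda\Big(\frac{H_B}{H_R}\Big)^rQ_R+\varepsilon g .
\end{equation}

\noindent{\bf Step 2.} By \eqref{eq:QR}, $1\le\lambda^{1/2}H_R'/\mu$. Integrating over $[t_0,\tau)$ and using \eqref{eq:mu}, we find
\[
\tau-t_0\le\lambda^{1/2}C\int_{Mg}^h\Big(\frac1n+\frac{g^{r-1}}{x^r}\Big)\dd x=O(1).
\]
In particular $\tau$ is finite. By \eqref{eq:ratio}, on the same interval,
\[
\Phi'=(r-1)\big(\lambda H_R^{-r}Q_R-H_B^{-r}Q_B\big)\ge-(r-1)\,\varepsilon g\,a_B^{-r}=-o(q^{1-r}).
\]
Hence $\Phi(\tau)\ge(\varphi-o(1))q^{1-r}>0$, and so $H_R(\tau)=h$. Put $\gamma:=\varphi^{-1/(r-1)}$. Since $H_B(\tau)^{1-r}\ge\Phi(\tau)$, relation \eqref{eq:AH} yields
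\[
k:=A_R(\tau)=(1+o(1))h,\qquad A_B(\tau)\le(\gamma+o(1))q .
\]

\noindent{\bf Step 3.} Fix $\delta>0$ and put $\ell:=\lceil(\gamma+\delta)q\rceil$. By \eqref{eq:X}, Lemma~\ref{le:bin}$(i)$ and \eqref{eq:h},
\[
X_B(\ell,k)\le2n(\ell/k)^r+\varepsilon g=o(q).
\]
After time $\tau$ we have $A_R\ge k$. So every node that turns black after $\tau$, while $A_B\le\ell$, belongs to $\mathcal X_B(\ell,k)$. If $A_B$ ever reached $\ell$, we would therefore have
\[
\ell\le A_B(\tau)+X_B(\ell,k)\le(\gamma+o(1))q,
\]
a contradiction. Thus $A_B^*<\ell$. As $\delta$ is arbitrary, the bound on $A_B^*$ follows.

\medskip
\noindent{\bf Step 4.} When the process ends, $Q_R=0$, $A_R^*\ge k$ and $A_B^*<\ell$. By \eqref{eq:crude}, monotonicity and \eqref{eq:X},
\[
A_R^*+A_B^*\ge X_R(A_R^*,A_B^*)\ge X_R(k,\ell)\ge(1-\varepsilon)n_W\pi(k,\ell)-\varepsilon g .
\]
By \eqref{eq:h}, $\ell=o(k)$ and $kp\to\infty$, so Lemma~\ref{le:bin}$(iv)$ gives $\pi(k,\ell)\to1$. Since $A_B^*=O(q)=o(n)$, we conclude that $A_R^*=n-o(n)$.\qed

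\subsection{Proof of Theorem \ref{thm:super}}

\noindent{\it Part $(i)$.} Take $\lambda=2$ and the corresponding $M$. For $T<\kappa$ put $\xi_S:=g_S(T)+\alpha_S$. As $T\uparrow\kappa$, we have $\xi_R\to\infty$ and $\xi_B\to g_B(\kappa)+\alpha_B<\infty$. So for $T$ close to $\kappa$, both $\xi_R>M$ and $\xi_B^{1-r}>2\xi_R^{1-r}$.

By Proposition~\ref{prop:fluid}, we may apply Proposition~\ref{prop:take} with $t_0=T$. It gives $A_R^*/n\to1$ and the upper bound in
\[
\xi_B-o(1)\le\frac{A_B^*}q\le\big(\xi_B^{1-r}-2\xi_R^{1-r}\big)^{-1/(r-1)}+o(1).
\]
The lower bound follows from $A_B^*\ge A_B(T)$, relation \eqref{eq:AH} and Proposition~\ref{prop:fluid}. Let $n\to\infty$ and then $T\uparrow\kappa$. Both bounds tend to $g_B(\kappa)+\alpha_B$.

\medskip
\noindent{\it Part $(ii)$.} Take any $\lambda\in(1,(\alpha_R/\alpha_B)^{r-1})$. Since $H_S(0)=a_S$ and $a_R\gg g$, Proposition~\ref{prop:take} applies with $t_0=0$ and $\xi_S=\alpha_S$. It gives $A_R^*/n\to1$ and
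\[
\limsup\frac{A_B^*}q\le\big(\alpha_B^{1-r}-\lambda\alpha_R^{1-r}\big)^{-1/(r-1)} .
\]
Letting $\lambda\downarrow1$ proves \eqref{eq:extra}. Since $q\ll n$, also $A_B^*/n\to0$.\qed

\section{Conclusions}

Both final-size theorems follow from one concentration event and an estimate of the activation rates. At the critical scale the rates are given by $\beta_S$. Beyond it, the comparison \eqref{eq:ratio} is enough, whatever the size of $qp$. The upper bound on $p$ in \eqref{eq:p} was used only to ensure $g\gg\log n$. The cases $\alpha_R=\alpha_B$, and $\alpha_R=1$ with $q=g$, lie outside the theorems of \cite{GLT} and are not treated here.

\appendix

\section{Proof of Lemma \ref{le:bin}}\label{app:bin}

Let $Y$ and $Z$ be independent, with laws $\Bin(k,p)$ and $\Bin(\ell,p)$ respectively.

$(i)$ Let $j\ge0$ and $d\ge r$. If $j+d>\ell$, then $\PP(Z=j+d,\,Y=j)=0$. Otherwise the powers of $p$ and $1-p$ cancel in the ratio
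\[
\frac{\PP(Z=j+d,\,Y=j)}{\PP(Y=j+d,\,Z=j)}
=\frac{\binom\ell{j+d}\binom kj}{\binom k{j+d}\binom\ell j}
=\prod_{i=j}^{j+d-1}\frac{\ell-i}{k-i}\le\Big(\frac\ell k\Big)^r .
\]
Multiply by the denominator and sum over $j$ and $d$.

$(ii)$ Write $Y=Y'+Y''$, with $Y'$ and $Y''$ independent of laws $\Bin(\ell,p)$ and $\Bin(k-\ell,p)$. By symmetry $\PP(Y'\ge Z)\ge\frac12$, so $\pi(k,\ell)\ge\frac12\PP(Y''\ge r)$. Among the $k-\ell$ trials of $Y''$, choose $r$ disjoint blocks of size $b:=\lfloor(k-\ell)/r\rfloor\ge(k-\ell)/(2r)$. Independently of the others, each block contains a success with probability at least
\[
1-\e^{-bp}\ge\tfrac12\min\{1,bp\}\ge(4r)^{-1}\min\{1,(k-\ell)p\}.
\]
If all of them do, then $Y''\ge r$.

$(iii)$ We have $\PP(Y=r,\,Z=0)\le\pi(k,\ell)\le\PP(Y\ge r)\le\binom krp^r$, the last step by a union bound.

$(iv)$ Apply Chebyshev's inequality to $Y-Z$, which has mean $(k-\ell)p$ and variance at most $(k+\ell)p$.\qed

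\section{Proof of Lemma \ref{le:conc}}\label{app:conc}

Let $n$ be so large that $\varepsilon\le1$, and let $u\in\{-\varepsilon,\varepsilon\}$. We use $\e^u-1\le u+\varepsilon^2$ and $\e^{-\varepsilon^2g}=n^{-4}$.

If $X$ is binomial with mean $\nu$, then $\mathbb E\exp(uX-(\e^u-1)\nu)\le1$. By Markov's inequality,
\[
\PP\big(u(X-\nu)\ge\varepsilon^2(\nu+g)\big)\le n^{-4}.
\]
Taking both signs of $u$, both colors and all $k,\ell$, we see that \eqref{eq:X} fails with probability at most $4(n+1)^2n^{-4}$.

Next condition on the marks, and put $\Lambda_S:=H_S-a_S$. The process
\[
L(t):=\exp\big(uN_S(t)-(\e^u-1)\Lambda_S(t)\big)
\]
starts at $1$, is bounded on bounded time intervals, and satisfies $\dd L(t)=(\e^u-1)L(t-)(\dd N_S(t)-Q_S(t)\,\dd t)$. It is therefore a positive martingale. By Doob's maximal inequality, $\PP(\sup_{t\ge0}L(t)>n^4)\le n^{-4}$. Outside this event,
\[
u\big(N_S(t)-\Lambda_S(t)\big)\le\varepsilon^2(\Lambda_S(t)+g)\qquad\text{for all }t\ge0 .
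\]
Since $N_S-\Lambda_S=A_S-H_S$ and $\Lambda_S\le H_S$, relation \eqref{eq:H} fails with probability at most $4n^{-4}$.

Finally, the chain makes at most $n$ jumps, so it almost surely reaches a state with $Q_R=Q_B=0$ in finite time.\qed

\begin{thebibliography}{10}

\bibitem{CLR} J.~Chalupa, P.~L.~Leath and G.~R.~Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C} \textbf{12} (1979), L31--L35.

\bibitem{DN} R.~W.~R.~Darling and J.~R.~Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} \textbf{5} (2008), 37--79.

\bibitem{DFM} E.~Drinea, A.~Frieze and M.~Mitzenmacher. Balls and bins models with feedback. In \emph{Proc. 13th ACM--SIAM Symposium on Discrete Algorithms}, 2002.

\bibitem{inhibition} H.~Einarsson, J.~Lengler, F.~Mousset, K.~Panagiotou and A.~Steger. Bootstrap percolation with inhibition. arXiv:1410.3291.

\bibitem{GLT} M.~Garetto, E.~Leonardi and G.~L.~Torrisi. Competing bootstrap processes on the random graph $G(n,p)$. arXiv:2405.00363.

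\bibitem{JLTV} S.~Janson, T.~\L uczak, T.~Turova and T.~Vallier. Bootstrap percolation on the random graph $G_{n,p}$. \emph{Ann. Appl. Probab.} \textbf{22} (2012), 1989--2047.

\bibitem{KM} M.~Kang and T.~Makai. A simple proof of almost percolation on $G(n,p)$. arXiv:1608.00800.

\bibitem{Kurtz} T.~G.~Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} \textbf{7} (1970), 49--58.

\bibitem{ST} G.-P.~Scalia-Tomba. Asymptotic final-size distribution for some chain-binomial processes. \emph{Adv. in Appl. Probab.} \textbf{17} (1985), 477--495.

\bibitem{TGL} G.~L.~Torrisi, M.~Garetto and E.~Leonardi. Bootstrap percolation on the stochastic block model. \emph{Bernoulli} \textbf{29} (2023), doi:10.3150/22-BEJ1475.

\end{thebibliography}

\end{document}
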